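\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}

\title{A note on the sharp Brown--Erd\H os--S\'os bound in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(t)$ be the least $v$ such that every dense subset of a large group multiplication table contains $t$ triples on at most $v$ vertices. We prove that $F(t)\le\lceil\sqrt{13t-9}\,\rceil$ for all $t\ge2$, that equality holds for almost all $t$, and that $F(t)=\sqrt{13t}+\mathcal O(t^{1/40})$. This determines the optimal constant, which was left open by Long and by Nenadov, Sudakov and Tyomkyn, and shows that it exceeds the value $\sqrt{12}$ given by cyclic groups. We also extend Long's structure theorem, and with it the upper bound, to every dense triple system that embeds in a group, finite or infinite.
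\end{abstract}

\section{Introduction}

An \emph{$(r,s)$-configuration} in a 3-uniform hypergraph is a set of $s$ edges covering at most $r$ vertices. The following conjecture~\cite{BES} dates from 1973.

\begin{conjecture}[Brown--Erd\H os--S\'os]\label{BES}
For each $t\ge3$, a 3-uniform hypergraph on $n$ vertices with no $(t+3,t)$-configuration has $o(n^2)$ edges.
\end{conjecture}

Only the case $t=3$ is known, by the theorem of Ruzsa and Szemer\'edi~\cite{RS}. Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} proved the statement with $t+\mathcal O(\log t/\log\log t)$ in place of $t+3$, and Gishboliner and Solymosi~\cite{GS} give recent results for linear hypergraphs of high density.

Solymosi~\cite{S} observed that the conjecture is a statement about dense subsets of the multiplication table of a quasigroup, and he proved the case $t=4$ for groups. Solymosi and Wong~\cite{SW} then found that groups force configurations with far fewer than $t+3$ vertices. This leads to a question posed by Long~\cite[Question 1.3]{L}.

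\begin{question}\label{q}
What is the least $F(t)$ such that, for every $\e>0$, each subset of density at least $\e$ in the multiplication table of a sufficiently large finite group contains an $(F(t),t)$-configuration?
\end{question}

Long~\cite{L} and, independently, Nenadov, Sudakov and Tyomkyn~\cite{NST} proved that $F(t)\le t+3$ and $F(t)=\mathcal O(\sqrt t)$. Wong~\cite{W} obtained a bound of the same order with a constant depending on $\e$. Long's bound is $(7+o(1))\sqrt t$. Nenadov, Sudakov and Tyomkyn showed that the answer for cyclic groups is $(\sqrt{12}+o(1))\sqrt t$, and asked for the optimal constant in general.

We show that the optimal constant is $\sqrt{13}$, and we find $F(t)$ exactly for all $t$ outside a set of density zero. The worst groups are $\Z_p^m$ with $p$ a prime close to $3\sqrt{t/13}$. Most of the work lies in proving that these groups contain no configuration denser than the ones we construct. Along the way we strengthen the main structural theorem of~\cite{L}, by removing the assumption that the triples form a positive proportion of the whole table.

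\section{Notation and Statements}

We follow the terminology of~\cite{L}, and put $[k]=\{0,\dots,k-1\}$ and $x_+=\max(x,0)$.

\begin{definition}
The \emph{faces} of the multiplication table of a group $G$ are the triples $(x,y,xy)$. Their entries are called \emph{rows}, \emph{columns} and \emph{labels}, and these are regarded as three disjoint classes of \emph{vertices}. A set of faces has \emph{order at most $n$} if it uses at most $n$ vertices from each class. A \emph{subgrid} consists of all faces on a given set of rows and a given set of columns. Two subgrids are \emph{isomorphic} if some class-preserving bijection of their vertices takes one onto the other.
\end{definition}

Our structural result is as follows.

\begin{theorem}\label{structure}
For all $k,m\in\Z^+$ and $\e>0$ there is $N$ with the following property. Let $G$ be any group, let $n>N$, and let $A$ be a set of at least $\e n^2$ faces of the table of $G$, of order at most $n$. Then $A$ contains a subgrid isomorphic either to the addition table of $[k]\subset\Z_{k'}$ for some $k'\ge k$, or to the addition table of $\Z_p^m$ for some prime $p<k$.
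\end{theorem}

The case $|G|=n$ is Long's theorem~\cite[Theorem 2.5]{L}, which we use in the proof. To state the answer to Question~\ref{q}, we define, for a set $Q$ of positive integers,
$$\Phi_Q(t)=\max\Big\{3q+\big\lceil2\sqrt{t-q^2}\,\big\rceil:\ q\in Q,\ q^2\le t\Big\}.$$

\begin{theorem}\label{main}
Let $P$ be the set of primes and $P^*$ the set of prime powers.
\begin{enumerate}
\item[(i)] $F(t)\le\lceil\sqrt{13t-9}\,\rceil$ for every $t\ge2$.
\item[(ii)] $\Phi_P(t)\le F(t)\le\Phi_{P^*}(t)$ for all sufficiently large $t$.
\item[(iii)] Equality holds in (i) for all $t$ outside a set of natural density zero, and
$$F(t)=\sqrt{13t}+\mathcal O(t^{1/40}).$$
\end{enumerate}
The upper bounds in (i) and (ii) hold for all sets $A$ as in Theorem~\ref{structure}, once $n$ is large in terms of $t$ and $\e$.
\end{theorem}

Since $13t-9\le(t+3)^2$ for every $t$, part (i) contains the bound $F(t)\le t+3$. It therefore proves Conjecture~\ref{BES} for all tripartite triple systems that embed in a group.

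\begin{remark}
In~\cite[Remark 4.3]{L} it is stated without proof that $v$ vertices of the table of $\Z_p^m$ can be made to span $(5/64+o(1))v^2$ faces. As $5/64>1/13$, Theorem~\ref{upper} below shows that this cannot hold uniformly in $p$. Proposition~\ref{construct} recovers the constant $5/64$ except when $v$ lies between $3p^l$ and $5p^l$ for some $l$.
\end{remark}

\section{Proof of Theorem~\ref{structure}}

We first collect the results that we quote. A \emph{$K$-approximate group} is a finite symmetric subset $S$ of a group, containing the identity, such that $S^2$ is covered by $K$ left translates of $S$. In particular $|S^j|\le K^{j-1}|S|$. We need Tao's non-commutative Balog--Szemer\'edi--Gowers theorem~\cite[Theorem 5.4]{T}.

\begin{theorem}\label{BSG}
For each $c>0$ there is $K$ such that the following holds. If $X,Y$ are subsets of a group, each of size at most $n$, and $xy=x'y'$ has at least $cn^3$ solutions with $x,x'\in X$ and $y,y'\in Y$, then there are a $K$-approximate group $T$ and an element $g$ with $|T|\le Kn$ and $|X\cap gT|\ge n/K$.
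\end{theorem}

Breuillard, Green and Tao~\cite[Theorem 2.10]{BGT} proved that $S^4$ contains a large coset nilprogression in normal form. We use only the following part of their conclusion.

\begin{theorem}\label{BGT}
For each $K$ there is $C\ge 1$ such that, for any $K$-approximate group $S$, there are a finite subgroup $H\subset S^4$, elements $u_1,\dots,u_r$ with $r\le C$, and reals $N_1,\dots,N_r>0$ with these properties: $u_i^j\in S^4$ for $|j|\le N_i$; for each $i$ the powers $u_i^j$ with $|j|\le N_i/C$ are distinct; and $|S|\le C|H|\prod_i(2N_i+1)$.
\end{theorem}

If $|S|$ is large, then so is $|H|$ or some $N_i$. This gives the next lemma.

\begin{lemma}\label{dich}
If $S$ is a $K$-approximate group and $|S|$ is large in terms of $K$ and $M$, then $S^4$ contains a set $B$ that is either a subgroup of order at least $M$ or a progression $\{1,d,\dots,d^{M-1}\}$ with $M$ distinct terms.
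\end{lemma}

We also need a form of Theorem~\ref{BSG} that retains many faces.

\begin{lemma}\label{local}
For each $\e>0$ there is $K$ such that, for any set $A$ of at least $\e n^2$ faces of order at most $n$ in a group table, there are a $K$-approximate group $S$ with $|S|\le Kn$ and elements $g,h$ such that at least $n^2/K$ faces of $A$ have their row in $gS$ and their column in $Sh$.
\end{lemma}

\begin{proof}
Discard the rows lying in fewer than $\e n/2$ faces, and let $X$ and $Y$ be the remaining rows and columns. At least $\e n^2/2$ faces remain, on at most $n$ labels, so by Cauchy--Schwarz $xy=x'y'$ has at least $\e^2n^3/4$ solutions. Take $T$ and $g$ from Theorem~\ref{BSG} and put $X'=X\cap gT$. The rows in $X'$ carry at least $cn^2$ faces, where $c=c(\e)>0$.

Call a column \emph{popular} if it lies in at least $cn/2$ of these faces. The popular columns carry at least $cn^2/2$ of them. Choose a maximal family of popular columns $y_j$ for which the sets $X'y_j$ are disjoint. Each of these sets contains at least $cn/2$ labels of $A$, so the family has at most $2/c$ members. By maximality, every popular column lies in some $X'^{-1}X'y_j\subset T^2y_j$. We may therefore take $S=T^2$, with $h$ one of the $y_j$.
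\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take $K,S,g,h$ from Lemma~\ref{local}, and let $M$ be large in terms of $k$, $m$ and $K$. Since $|S|^2\ge n^2/K$, Lemma~\ref{dich} provides a set $B\subset S^4$ when $n$ is large.

For $(x,y)\in gS^5\times S^5h$, let $A_{x,y}$ be the set of $(b,b')\in B\times B$ such that $(xb,b'y,xbb'y)\in A$. Each face given by Lemma~\ref{local} arises from every pair $(b,b')$ for a suitable $(x,y)$. Hence $\sum_{x,y}|A_{x,y}|\ge|B|^2n^2/K$. As $|S^5|\le K^5n$, some $A_{x,y}$ has density at least $K^{-11}$ in $B\times B$. The map $(b,b',bb')\mapsto(xb,b'y,xbb'y)$ preserves subgrids up to isomorphism, so it is enough to find the required subgrid in $A_{x,y}$.

If $B$ is a subgroup, we apply Long's theorem to $B$. Otherwise we regard $A_{x,y}$ as a subset of $[M]^2$. By the multidimensional Szemer\'edi theorem~\cite{FK}, a subset of $[M]^2$ of fixed positive density contains a grid $(i+e[k])\times(j+e[k])$ with $e\ge1$ once $M$ is large. This grid is isomorphic to the table of $[k]\subset\Z_{k'}$, where $k'\ge k$ is the order of $d^e$, or $k'=2k$ if that order is infinite.
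\end{proof}

\section{Constructing locally dense configurations}

As in~\cite{L}, we fix the number of vertices and maximise the number of faces. We build our configurations from cosets of a subgroup, and follow the suggestion of~\cite[Remark 4.3]{L} by spending the leftover vertices on partial cosets.

\begin{proposition}\label{construct}
Let $v\ge3$, and let $k,m$ be large in terms of $v$. Each table in Theorem~\ref{structure} has a set of at most $v$ vertices spanning either at least $5v^2/64$ faces, or at least $q^2+\lfloor(v-3q)^2/4\rfloor$ faces for some $q\in P^*\cup\{1\}$ with $3q\le v\le5q$.
\end{proposition}

\begin{proof}
For $\Z_p^m$, let $q$ be the power of $p$ with $3q\le v<3pq$, and choose a subgroup $\Z_p\times H$ with $|H|=q$. For $[k]\subset\Z_{k'}$, let $q=1$ and let $H$ be trivial. We work in $\Z\times H$ and write $H_i=\{i\}\times H$. All our rows and columns will have first coordinate in $[p]$, or in $[k]$ respectively. Reducing the first coordinate then keeps the faces distinct and does not increase the number of vertices.

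Suppose that $v=3q+\tau$ with $\tau\le2q$. As rows take $H_0$ and $\lfloor\tau/2\rfloor$ points of $H_1$. As columns take $H_1$ and $\lceil\tau/2\rceil$ points of $H_0$. As labels take $H_1$. These span $q^2+\lfloor\tau^2/4\rfloor$ faces.

Otherwise write $v=(\lambda+\theta)q$, where $\lambda\ge5$ is an integer and $0\le\theta<1$. Let $\lambda=a+b+c$ with $c\le b\le a\le c+1$. Then $c+1\le a+b-1$, and $a\le p$ in the case of $\Z_p^m$. Delete the labels of the integer grid $[a]\times[b]$ one at a time, alternately from the two ends. The successive deletions cost at most $1,1,2,2,\dots$ faces. So for $j\in\{c,c+1\}$, the last $j$ labels cover a number $n_j$ of faces with
$$n_j\ge ab-\frac{(a+b-j)^2}4=\frac{(a+b+j)^2-2(a^2+b^2+j^2)}4\ge\frac{(a+b+j)^2-4}{12}.$$
For every integer $l\ge5$ we have $\lceil(l^2-4)/12\rceil\ge5l^2/64$: this is immediate for $l\ge8$, and is checked directly for $l=5,6,7$. Now take rows $[a]\times H$ and columns $[b]\times H$. As labels take the cosets $H_i$ of the last $c$ labels $i$, together with $\theta q$ points from the coset of the label deleted just before them. By convexity, the number of faces is
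$$q^2\big((1-\theta)n_c+\theta n_{c+1}\big)\ge\tfrac5{64}q^2(\lambda+\theta)^2=\tfrac5{64}v^2.\qedhere$$
\end{proof}

The constant $13$ comes from the identity
\begin{equation}\label{13}
q^2+\frac{(v-3q)^2}4=\frac{v^2}{13}+\frac{13}4\Big(q-\frac{3v}{13}\Big)^2.
\end{equation}

\section{Ruling out denser configurations}

In this section we prove that the first construction above is exactly optimal in the critical range.

\begin{theorem}\label{upper}
There is $\eta>0$ such that the following holds for every sufficiently large prime $p$ and every $m$. If $|v/p-13/3|\le\eta$, then any set of at most $v$ vertices in the table of $\Z_p^m$ spans at most $p^2+(v-3p)^2/4$ faces.
\end{theorem}

We replace the labels by their negatives, so that faces are solutions of $x+y+z=0$. A \emph{line} is a coset of a subgroup of order $p$. The plan is to cover a counterexample by $o(p)$ lines, and to apply Pollard's inequality both within the lines and across them. This will show that each class almost fills a line, after which we can count exactly.

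For reals $a,b,c\ge0$, put
$$\Delta(a,b,c)=2(ab+bc+ca)-a^2-b^2-c^2,\qquad
\psi(a,b,c)=\min_{0\le s\le\min(a,b)}\big(sc+(a-s)(b-s)\big).$$
The expression being minimised equals $\Delta/4+(s-s^*)^2$, where $s^*=(a+b-c)/2$. Thus $\psi=\Delta/4$ if $a,b,c$ satisfy the triangle inequalities, and otherwise $\psi$ is the product of the two smallest. In particular $\psi$ is symmetric, and it is the area of the region $|x|\le a/2$, $|y|\le b/2$, $|x+y|\le c/2$. We have
\begin{equation}\label{psi1}
\Delta/4\le\psi\le\min(ab,bc,ca).
\end{equation}
Taking $s=\min(\lambda(a+b),a,b)$ and using $(a+b)^2\ge4ab$, we also get
\begin{equation}\label{psi2}
\psi\le(1-2\lambda)^2ab+\lambda c(a+b)\qquad(0\le\lambda\le1/2).
\end{equation}
For $\lambda=1/4$ this reads $\psi\le(ab+bc+ca)/4$. Finally, let $\Psi=\lfloor\psi+1/4\rfloor$.

The next lemma is Pollard's inequality~\cite{P}. We include the usual proof, to confirm that it applies to small subsets of $\Z_p^m$.

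\begin{lemma}\label{pollard}
If $X,Y,Z\subset\Z_p^m$ have sizes $a,b,c\le p$, then they span at most
$$\psi(a,b,c)+\tfrac14(a+b+c-2p)_+^2+\tfrac14$$
faces. In particular, they span at most $\Psi(a,b,c)$ faces if $a+b+c\le2p$.
\end{lemma}

\begin{proof}
We show by induction on $b$ that there are at most $sc+(a-s)(b-s)$ faces, for any integer $s$ with $0\le s\le\min(a,b)$ and $a+b-s\le p$. This is trivial if $s=0$ or $s=b$. Otherwise $b\ge2$ and $0<a<p$, so $X$ is not invariant under any non-zero difference of elements of $Y$. After translating $Y$ and $Z$ in opposite directions, we may therefore assume that $I=X\cap Y$ has size $i$ with $0<i<b$. Now
$$\one_X*\one_Y=\one_{X\cup Y}*\one_I+\one_{X\setminus I}*\one_{Y\setminus I}.$$
If $i\ge s$, the two terms contribute at most $sc+(a+b-i-s)(i-s)$ faces, by induction, and $(a-i)(b-i)$ faces, trivially. If $i<s$, they contribute at most $ic$ faces, trivially, and $(s-i)c+(a-s)(b-s)$ faces, by induction. In both cases the sum is $sc+(a-s)(b-s)$.

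If $a+b+c>2p$, we take $s=a+b-p$, so that $s-s^*=(a+b+c-2p)/2$. Otherwise $s^*\ge a+b-p$, and we round up the minimiser in the definition of $\psi$. That minimiser is an integer or equals $s^*$, so rounding costs at most $1/4$.
\end{proof}

It is convenient to read this bound as a probability. Let $\theta_1,\theta_2$ be independent and uniform in $\mathbb R/\Z$, and let $\theta_3=-\theta_1-\theta_2$. Represent each $\theta_i$ in $[-1/2,1/2)$ and put $r_i=2|\theta_i|$. The $r_i$ are pairwise independent and uniform in $[0,1]$. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in[0,1]^3$ we have
\begin{equation}\label{mu}
\mu(\alpha):=\Prob(r_i\le\alpha_i\text{ for all }i)=\psi(\alpha)+\tfrac14(\alpha_1+\alpha_2+\alpha_3-2)_+^2.
\end{equation}
Here the first term comes from $\sum\theta_i=0$, and the second from the two triangles on which $\sum\theta_i=\pm1$.

\begin{lemma}\label{key}
Let $D_1,D_2,D_3$ be bounded random variables with non-negative integer values, where $D_i$ is a non-increasing function of $r_i$. Put $w=\sum\E D_i$ and $u=\sum\Prob(D_i\ge1)$. Along any sequence of such triples with
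$$w\le13/3+o(1)\qquad\text{and}\qquad\E\Psi(D_1,D_2,D_3)\ge13/9-o(1),$$
we have $u=3-o(1)$.
\end{lemma}

\begin{proof}
Write $\Psi$ for $\Psi(D_1,D_2,D_3)$. Let $\Omega$ be the event that all the $D_i$ are positive, so that $\Psi=0$ outside $\Omega$. Put $\pi=\Prob(\Omega)$ and $\Sigma=\sum_{i<j}\Prob(D_i\ge1)\Prob(D_j\ge1)$. Then $\Sigma\le u^2/3$, and \eqref{psi2} and \eqref{mu} give
\begin{equation}\label{pi}
\pi\le\tfrac14\Sigma+\tfrac14(u-2)_+^2\le\tfrac1{12}u^2+\tfrac14(u-2)_+^2.
\end{equation}

Suppose first that $u\le2$. Let $\kappa_{ij}$ be $1/16$ if $\theta_i$ and $\theta_j$ have the same sign, and $3/8$ otherwise. Put $W=\sum_{i<j}\kappa_{ij}D_iD_j$. Each $\kappa_{ij}$ has mean $7/32$ and is independent of $(r_i,r_j)$, so $\E W\le7w^2/96$. Almost surely on $\Omega$ we have $\sum r_i<2$. Hence the $\theta_i$ sum to zero as real numbers, and exactly one pair of them has the same sign. So \eqref{psi2} with $\lambda=3/8$ gives $\Psi\le W+1/4$ on $\Omega$. Moreover $W\ge1/16$ when exactly two of the $D_i$ are positive, an event of probability $\Sigma-3\pi\ge\pi$. Since $\pi\le1/3$, we obtain
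\begin{equation}\label{one}
\E\Psi\le\frac{7w^2}{96}-\frac\pi{16}+\frac\pi4\le\frac{7w^2}{96}+\frac1{16}.
\end{equation}

For larger $u$, put $B_i=(D_i-1)_+$, and let $\Omega'$ be the event that at least two of the $B_i$ are positive. We claim that
\begin{equation}\label{pointwise}
\Psi\le\one_\Omega+\tfrac12\one_{\Omega\cap\Omega'}+\tfrac12\sum_{i<j}B_iB_j.
\end{equation}
It is enough to check this on $\Omega$. If at most one $B_i$ is positive, then $\Psi\le1$ by \eqref{psi1}. If exactly two are positive and the smaller is $l$, then $\Psi\le1+l\le3/2+l^2/2$. If all three are positive, put $C_i=D_i-2$ and $T=\sum_{i<j}C_iC_j$. Then \eqref{psi2} with $\lambda=1/4$ gives
$$\Psi\le3+\sum C_i+\lfloor(T+1)/4\rfloor\le3+\sum C_i+T/2,$$
and the last expression is the right-hand side of \eqref{pointwise}.

Let $b_i=\E B_i$, so that $\sum b_i=w-u$. Using $\Prob(\Omega\cap\Omega')\le\pi$ in \eqref{pointwise}, we get
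\begin{equation}\label{two}
\E\Psi\le\tfrac32\pi+\tfrac16(w-u)^2.
\end{equation}
Alternatively, put $\beta_i=\Prob(B_i\ge1)\le b_i$. As $\mu\ge\Delta/4$, we have
$$\Prob(\Omega')=\sum_{i<j}\beta_i\beta_j-2\mu(\beta)\le\tfrac12\sum\beta_i^2\le\tfrac12\sum b_i^2,$$
so \eqref{pointwise} also gives
\begin{equation}\label{three}
\E\Psi\le\pi+\tfrac14(w-u)^2.
\end{equation}

All three bounds increase with $w$, so we may set $w=13/3$ in them at a cost of $o(1)$. For $u\le2$, the bound \eqref{one} is $1237/864$, whereas $13/9=1248/864$. For $u\ge2$, \eqref{pi} reads $\pi\le u^2/3-u+1$. The resulting bound in \eqref{two} is convex in $u$, and its values at $u=2$ and $u=5/2$ are $304/216$ and $310/216$, whereas $13/9=312/216$. So eventually $u=3-\delta$ with $\delta\le1/2$. Now \eqref{three} gives
$$\E\Psi\le\frac{13}9-\frac\delta3+\frac{7\delta^2}{12}+o(1)\le\frac{13}9-\frac\delta{24}+o(1),$$
and hence $\delta=o(1)$.
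\end{proof}

Next we find the covering by lines. Suppose that a set of faces is divided into parts, and that the $j$th part is assigned a subgroup $L_j$ of order $p$. A \emph{fibre} is a non-empty intersection of a coset of $L_j$ with the row set, the column set or the label set of the $j$th part.

\begin{lemma}\label{lines}
Let $\e>0$, let $p$ be large in terms of $\e$, and put $n=5p$. From any set of faces of order at most $n$ in the table of $\Z_p^m$ we can delete at most $2\e n^2$ faces, and divide the rest into $\mathcal O_\e(1)$ vertex-disjoint parts, so that for suitable subgroups $L_j$ there are at most $\e n$ fibres in total.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{local} repeatedly, removing the faces that it finds, until fewer than $\e n^2$ faces remain. Delete these remaining faces. We obtain sets of faces $A_1,\dots,A_r$ with $r\le K$, and $K$-approximate groups $S_i$ with $n/\sqrt K\le|S_i|\le Kn$. Each vertex class of $A_i$ lies in a translate of the sumset $2S_i$.

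Join $i$ to $j$ if $A_i$ and $A_j$ share at least $\e n/K^2$ vertices. Delete every vertex shared by a pair that is not joined. This removes at most $\e n$ vertices and hence at most $\e n^2$ faces. The connected components of our graph now give vertex-disjoint parts.

If $i$ is joined to $j$, then some set $T$ of at least $\e n/(3K^2)$ group elements lies both in a translate of $2S_i$ and in a translate of $2S_j$. We have $|S_j+T|\le K^3n$. Taking a maximal disjoint family of sets $s+T$ with $s\in S_j$ (Ruzsa's covering argument), we see that $S_j$ is covered by $\mathcal O_\e(1)$ translates of $T-T\subset4S_i$. So $S_j$ is covered by $\mathcal O_\e(1)$ translates of $S_i$. Following paths in the graph, we deduce that the set $U$ of group elements used by any one part is covered by $\mathcal O_\e(1)$ translates of a single $S_i$.

Let $M$ be large in terms of $\e$, and let $p$ be large in terms of $M$. In either case of Lemma~\ref{dich} there is $d\ne0$ with $[M]d\subset4S_i$. Assign the subgroup $L=\langle d\rangle$ to the part. The set $U+[M]d$ has size $\mathcal O_\e(n)$, and it contains at least $M$ points from every coset of $L$ that meets $U$. So there are $\mathcal O_\e(n/M)$ fibres in total, which is at most $\e n$.
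\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
If the theorem fails, then there is a sequence of counterexamples with $p\to\infty$ and $v=(13/3+o(1))p$. Let $f$ be the number of faces spanned, so that $f\ge(13/9-o(1))p^2$.

\medskip\noindent\emph{Step 1: each class almost fills a line.}
Apply Lemma~\ref{lines} with $\e$ tending slowly to $0$. We lose $o(p^2)$ faces, and obtain fewer than $p$ parts and $o(p)$ fibres. Call a row fibre, a column fibre and a label fibre \emph{linked} if they come from the same part $j$ and their cosets sum to zero in $\Z_p^m/L_j$. Every surviving face lies in a linked triple.

Identify each $\Z_p^m/L_j$ with $\Z_p^{m-1}$, and give the row, column and label fibres of part $j$ an extra coordinate $j$, $j$ and $-2j$ respectively. This embeds each class of fibres in $\Z_p^m$ and turns linked triples into faces. By Lemma~\ref{pollard}, any $a$ row fibres, $b$ column fibres and $c$ label fibres therefore contain at most $\Psi(a,b,c)$ linked triples.

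By the same lemma and \eqref{mu}, a linked triple with sizes $\alpha_1p,\alpha_2p,\alpha_3p$ spans at most $p^2\mu(\alpha)+1/4$ faces. There are $o(p^2)$ linked triples. Let $D_i$ be the number of fibres in the $i$th class of size at least $r_ip$. The sum of $\mu(\alpha)$ over all linked triples is the expected number of linked triples among these fibres. Hence
$$f\le p^2\,\E\Psi(D_1,D_2,D_3)+o(p^2).$$
We also have $\sum\E D_i\le v/p$, and $p\,\Prob(D_i\ge1)$ is the largest size of a fibre in the $i$th class. By Lemma~\ref{key}, there are lines $\ell_1,\ell_2,\ell_3$ containing $p-o(p)$ of the rows, columns and labels respectively.

We now return to the original configuration. Call a vertex of the $i$th class \emph{inner} if it lies on $\ell_i$, and \emph{outer} otherwise. There are at most $(4/3+o(1))p$ outer vertices.

\medskip\noindent\emph{Step 2: the three lines are cosets of one subgroup $L$, and they sum to zero in $\Z_p^m/L$.}
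Suppose not. Then at most $p$ faces have three inner vertices. Indeed, if two of the lines are not parallel then each vertex of the third lies in at most one such face, and if all three are parallel then there is no such face.

Call an outer vertex \emph{special} if it lies in at least two faces whose other vertices are inner, and \emph{ordinary} otherwise. Let there be $\sigma p$ special and $\rho p$ ordinary vertices. At most $\sigma p^2+\mathcal O(p)$ faces have exactly one outer vertex.

If a row is special, then $\ell_2$ and $\ell_3$ are parallel and the row lies on $-(\ell_2+\ell_3)$. The same holds for the other classes. So if a face has two special vertices, then the $\ell_i$ are cosets of one subgroup $L$. Their sum $g$ in $\Z_p^m/L$ is non-zero, and the special vertices of the $i$th class lie in the coset $\ell_i-g$. A triple with $j\in\{2,3\}$ special vertices and $3-j$ inner vertices then has sum $(1-j)g\ne0$ in the quotient, so it is not a face.

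It follows that every face with at least two outer vertices contains an ordinary one. Two vertices determine a face, so there are at most $(\rho\sigma+\rho^2/2)p^2$ such faces. Since $\sigma\le4/3-\rho+o(1)$, we find that
$$\frac f{p^2}\le\sigma+\rho\sigma+\frac{\rho^2}2+o(1)\le\frac43+\frac\rho3-\frac{\rho^2}2+o(1)\le\frac{25}{18}+o(1).$$
This contradicts $f\ge(26/18-o(1))p^2$.

\medskip\noindent\emph{Step 3: the exact count.}
After translating the three classes, we may assume that $\ell_1=\ell_2=\ell_3=L$. Let the $i$th class miss $\delta_i$ points of $L$, and put $\delta=\sum\delta_i=o(p)$ and $\tau=v-3p$. By inclusion--exclusion, the number of faces with three inner vertices is at most
$$p^2-p\delta+\sum_{i<j}\delta_i\delta_j\le p^2-p\delta+\delta^2/3.$$

There are at most $\tau+\delta$ outer vertices. For each pair $\{g,-g\}$ of non-zero cosets of $L$, independently and uniformly at random, declare one coset positive and the other negative. This gives each outer vertex a sign, and at most $(\tau+\delta)^2/4$ pairs of outer vertices have opposite signs.

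We claim that every face with an outer vertex contains, in expectation, at least one such pair. No face has exactly one outer vertex. If it has exactly two, then their signs are opposite. If it has three, then no two of their cosets are negatives of each other, and since $p>3$ the cosets are not all equal. So two of the three signs are independent. With probability at least $1/2$ they differ, and then the face contains two pairs of opposite signs. This proves the claim.

Distinct faces share no pair of vertices, so at most $(\tau+\delta)^2/4$ faces have an outer vertex. Altogether,
$$f\le p^2+\frac{\tau^2}4-\delta\Big(p-\frac\tau2-\frac{7\delta}{12}\Big)\le p^2+\frac{\tau^2}4,$$
because $\tau=(4/3+o(1))p$ and $\delta=o(p)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We use two facts about the sequence $(p_j)$ of primes. Baker, Harman and Pintz~\cite{BHP} proved that $p_{j+1}-p_j=\mathcal O(p_j^{0.525})$. Heath-Brown~\cite{HB} proved that $\sum_{p_j\le x}(p_{j+1}-p_j)^2\le x^{23/18+o(1)}$.

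\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{structure}, it suffices to prove the upper bounds for the tables in Proposition~\ref{construct}.

For (i), let $v=\lceil\sqrt{13t-9}\,\rceil$. By Proposition~\ref{construct} and \eqref{13}, each table has at most $v$ vertices spanning at least $v^2/13-1/4\ge t-49/52$ faces. The number of faces is an integer, so it is at least $t$.

For (ii), note that $3x+2\sqrt{t-x^2}$ has maximum $\sqrt{13t}$, attained only at $x=3\sqrt{t/13}$. As $p_{j+1}/p_j\to1$, both $\Phi_P(t)$ and $\Phi_{P^*}(t)$ equal $(1+o(1))\sqrt{13t}$, and a prime $p$ attaining $\Phi_P(t)$ satisfies $p=(3+o(1))\sqrt{t/13}$. With this $p$ and $v=\Phi_P(t)-1$, we have $v/p\to13/3$ and $p^2+(v-3p)^2/4<t$. By Theorem~\ref{upper}, the full table of $\Z_p^m$ has no $(v,t)$-configuration, however large $m$ is. Hence $F(t)\ge\Phi_P(t)$.

Now let $v=\Phi_{P^*}(t)$. For large $t$ we have $5v^2/64\ge t$, and any $q$ arising in Proposition~\ref{construct} exceeds $1$. Either $q^2\ge t$, or $v-3q\ge2\sqrt{t-q^2}$ by the choice of $v$. In every case the proposition supplies at least $t$ faces.

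For (iii), let $\gamma(v)$ be the distance from $3v/13$ to the nearest prime. Theorem~\ref{upper} and \eqref{13} show that, for large $v$,
\begin{equation}\label{gap}
t>v^2/13+4\gamma(v)^2\quad\Longrightarrow\quad F(t)>v.
\end{equation}
Since $\gamma(v)=\mathcal O(v^{0.525})$, we may take $v=\lfloor\sqrt{13t}-Ct^{1/40}\rfloor$ for a large constant $C$. Together with (i), this gives the asymptotic formula.

Finally, there are $\mathcal O(v)$ values of $t$ with $\lceil\sqrt{13t-9}\,\rceil=v+1$, and they all exceed $v^2/13$. By \eqref{gap}, for large $v$ at most $1+4\gamma(v)^2$ of them give strict inequality in (i). By Heath-Brown's estimate, the prime gaps longer than $V^{1/3}$ that start below $V$ have total length $o(V)$. So $\gamma(v)\le V^{1/3}$ for all but $o(V)$ values $v\le V$. The number of exceptional $t\le V^2/13$ is therefore $\mathcal O(V^{5/3})+o(V^2)=o(V^2)$.
\end{proof}

\begin{remark}
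The constant $9$ in (i) cannot be replaced by $10$, even for large $t$. Given a large prime $p$, choose $\tau$ with $4p-3\tau=\pm1$, and put $v=3p+\tau$. Then $\tau$ is odd, and Theorem~\ref{upper} allows at most $p^2+(\tau^2-1)/4=(v^2-3)/13$ faces on $v$ vertices. So $t=(v^2+10)/13$ satisfies $F(t)>\sqrt{13t-10}$.
\end{remark}

\begin{remark}
In~\cite{NST} one counts group elements rather than vertices, so an element used in two classes is counted only once. This does not affect Theorem~\ref{main}. The upper bounds clearly persist. For the lower bounds, keep only the faces of $\Z_p^m$ whose row, column and label have first coordinates $1$, $2$ and $3$ respectively.
\end{remark}

\section{Concluding remarks}

We have determined $F(t)$ asymptotically, and exactly for almost all $t$. We do not have an exact formula for every large $t$. The only obstacle is that Theorem~\ref{upper} treats subgroups of prime order. If it remains true with a large odd prime power $q=p^l$ in place of $p$, then the proof of Theorem~\ref{main}(ii) shows that odd prime powers may be added to $P$ in the lower bound, leaving only the powers of $2$ between the two sides. Our argument does not reach this case, because it needs the number of fibres to be small compared with the characteristic.

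Conjecture~\ref{BES} itself remains open, and we close with a warning about extending arguments from groups to quasigroups. In $\Z_n$, the multidimensional Szemer\'edi theorem and the usual averaging show that a dense subset of the table contains $\Omega(n^3)$ configurations of four faces on at most seven vertices. This counting statement is false for quasigroups.

\begin{proposition}
For infinitely many $n$, there is a subset of density $1/8$ in the table of a quasigroup of order $n$ that contains only $\mathcal O(n^3/\log n)$ $(7,4)$-configurations.
\end{proposition}

\begin{proof}
Let $Q$ consist of the pairs $(a,u)$ with $a\in\Z_m$ and $u:\Z_m\to\Z_2$. Order $\Z_m$ as $[m]$, and define
$$(a,u)\circ(b,v)=(a+b,w),\qquad w(i)=v(i)+u(a+b-i)+\one_{i<a}.$$
This is a quasigroup of order $m2^m$. Give the face with row $x=(a,u)$ and column $y=(b,v)$ the colour $\chi(x,y)=u(b)+v(a)$, which equals $w(a)$.

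Suppose that $x'=(a',u')$ and $y'=(b',v')$ give the same label, and that $a\ne a'$. Then $w(a')=v(a')+u(b')+\one_{a'<a}$ and $w(a)=v'(a)+u'(b)+\one_{a<a'}$. Adding these gives
$$\chi(x,y)+\chi(x',y')=\chi(x,y')+\chi(x',y)+1.$$
So the four faces can all have colour $0$ only if $a=a'$, which holds for a proportion $1/m$ of the choices of $x$, $x'$ and the label.

Take the faces of colour $0$, and form the product of three copies, with the roles of rows, columns and labels rotated so that each class plays the part of the labels once. The result has density $1/8$ in a quasigroup of order $n=(m2^m)^3$. A $(7,4)$-configuration uses at least two vertices from each class. After rotating the classes, it is therefore a $2\times2$ subgrid with a repeated label, and it is determined by that label and its two rows. Projecting to the appropriate factor, we see that there are at most $3n^3/m$ such configurations.
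\end{proof}

Thus a proof of the case $t=4$ of Conjecture~\ref{BES} cannot produce a positive proportion of the $\Theta(n^3)$ configurations that one would expect in a random subset.

\end{document}
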